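\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,euscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Fl}{\EuScript{F}}
\newcommand{\spa}{\mathrm{span}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Degenerate flag varieties and interlacing chains]
{Degenerate flag varieties and interlacing chains of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Feigin's description of the type $A$ degenerate flag varieties,
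complete and partial, as varieties of chains of subspaces. The proof is an induction on the
length of the chain, and the induction step rests on a single dimension count. It uses no
Pl\"ucker relations, no representation theory of quivers and no closures of Schubert cells.
We also recover the cell decomposition, the median Genocchi numbers and the Poincar\'e
polynomials by Gaussian elimination.
\end{abstract}

\maketitle

\section*{Introduction}
Write $\g=\mathfrak{sl}_n=\fb\oplus\fn^-$, with $\fb$ upper triangular and $\fn^-$ strictly
lower triangular, and put $M=\dim\fn^-$. Let $V_\la$ be the irreducible $\g$-module generated
by a highest weight vector $v_\la$ of weight
\[
\la=m_1\om_{d_1}+\dots+m_s\om_{d_s},\qquad 0<d_1<\dots<d_s<n,\quad m_l>0.
\]
On the space $V_\la^a$, the associated graded of $V_\la$ for the PBW filtration, the operators
coming from $\fn^-$ commute. They integrate to an action of the vector group $\bG_a^M$.
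The closure of the orbit of $\bC v_\la$ in $\bP(V^a_\la)$ is the degenerate flag variety
$\Fl^a_\la$ of \cite{Fe1}. It comes with an embedding into $\prod_{l=1}^s Gr(d_l,n)$.

Let $v_1,\dots,v_n$ be the standard basis of $V=\bC^n$. We denote by $pr_{i,j}:V\to V$ the
linear map which kills $v_i,\dots,v_j$ and fixes the other basis vectors. The main theorem of
\cite{Fe2} (Theorem 2.5 there, and Theorem 0.1 for complete flags) is the following.

\begin{thm}\label{main}
The image of $\Fl^a_\la$ in $\prod_{l=1}^s Gr(d_l,n)$ is the variety $X$ of all chains
$(V_1,\dots,V_s)$ with
\[
pr_{d_l+1,d_m}V_l\subset V_m,\qquad 1\le l<m\le s.
\]
\end{thm}

The proof in \cite{Fe2} starts from the theorem of \cite{Fe1} that $\Fl^a_\la$ is cut out by
the degenerate Pl\"ucker relations, and verifies these relations on $X$ by expanding minors.
Since the orbit is open in $X$, one may instead prove that $X$ is irreducible. This follows
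from \cite[Proposition 3.1]{CFR1}, which uses the stratification of a quiver Grassmannian by
isomorphism types, a lower bound for the dimensions of its components and a theorem of Bongartz.
It also follows from the identification of $X$ with a Schubert variety \cite{CL}. That
argument relies on a theorem of the same kind as Theorem \ref{main}, namely the description
of the closure of a Schubert cell by rank conditions.

We prove the irreducibility directly. Between each $V_l$ and $V_{l+1}$ we insert a subspace
$U_l$ lying in the image of the projection. The $U_l$ form a shorter chain, and once they are
fixed, the $V_l$ move independently of each other in Grassmannians. For this to be an induction
we need only one property of the projections: the corank of the $l$-th map is at most
$d_{l+1}-d_l$. This property is inherited by the shorter chain. The only geometric input is
that a Grassmann bundle over an irreducible variety is irreducible.

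The closest earlier construction is the desingularization of Feigin and Finkelberg \cite{FF},
which was expressed through the images of the maps in \cite{CFR2}. It consists of triangular
arrays of subspaces, and for complete flags our $U_l$ are the entries next to the diagonal.
These papers take Theorem \ref{main} as known. Our contribution is the observation that, under
the corank inequality, this one layer already proves the theorem, for all partial flags at once
and without coordinates. Remark \ref{compare} gives a more precise comparison.

We also reprove the two enumerative theorems of \cite{Fe2}. They concern the variety $\Fl^a_n$
of complete degenerate flags, for which $s=n-1$ and $d_l=l$. A Dellac configuration is a set $D$
of boxes $(l,j)$, with column number $1\le l\le n$ and row number $l\le j\le n+l$, having two
boxes in each column and one box in each of the rows $1,\dots,2n$. Let $DC_n$ be the set of
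these configurations. Its cardinality is the normalized median Genocchi number $h_n$
(see \cite{De}). The length $\ell(D)$ counts the pairs of boxes $(l,j),(m,i)\in D$ with $l<m$
and $j>i$.

\begin{thm}\label{count}
There are exactly $h_n$ sequences $I^1,\dots,I^{n-1}$ of subsets of $\{1,\dots,n\}$ such that
$\#I^l=l$ for all $l$ and $I^l\setminus\{l+1\}\subset I^{l+1}$ for $l\le n-2$. They label the
torus fixed points of $\Fl_n^a$.
\end{thm}

\begin{thm}\label{poincare}
The variety $\Fl^a_n$ has Poincar\'e polynomial $\sum_{D\in DC_n}t^{2\ell(D)}$.
\end{thm}

For these two theorems we borrow from \cite{CL} the passage to ordinary flags in $\bC^{2n}$.
Fang and Fourier \cite{FaFo} used it to count the fixed points, by means of the Bruhat order and
a theorem of Sj\"ostrand on rook placements. We read the Dellac configuration directly from the
pivots of the flag, which gives the fixed points and the dimensions of the cells together.

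The paper has three sections.\\
In Section \ref{sec1} we recall the embedding and compute the open orbit.\\
In Section \ref{sec2} we prove Theorem \ref{main}.\\
In Section \ref{sec3} we construct the cells and deduce Theorems \ref{count} and \ref{poincare}.

\section{PBW degeneration}\label{sec1}
\subsection{Definitions}\label{defs}
The $k$-th term $F_k\subset V_\la$ of the PBW filtration is spanned by the vectors obtained from
$v_\la$ by applying at most $k$ elements of $\g$. On $V^a_\la=\bigoplus_k F_k/F_{k-1}$ the
elements of $\fb$ induce operators of degree zero, and the elements of $\fn^-$ induce commuting
operators of degree one. This gives an action of the group $G^a=B\ltimes\bG_a^M$, where
$B\subset SL_n$ is the group of upper triangular matrices.

For $V_{\om_d}=\Lambda^dV$ the space $F_k$ is spanned by the wedges
$v_{j_1}\wedge\dots\wedge v_{j_d}$ in which at most $k$ indices exceed $d$. Let $x_{j,i}$ be the
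matrix unit sending $v_i$ to $v_j$. For $j>i$ it raises the number of such indices by one if
$i\le d<j$, and preserves this number otherwise. So a matrix $A=(a_{j,i})\in\fn^-$ acts on
$V^a_{\om_d}\simeq\Lambda^dV$ through its block $A_d=\sum_{i\le d<j}a_{j,i}x_{j,i}$, and
$\exp A\in\bG_a^M$ acts as $1+A_d\in SL_n$. In particular, $\bG_a^M$ preserves $Gr(d,n)$, and
\begin{equation}\label{action}
\exp A\cdot\spa(v_1,\dots,v_d)=\spa\Big(v_i+\sum_{j>d}a_{j,i}v_j:\ 1\le i\le d\Big).
\end{equation}

The embedding in the statement of Theorem \ref{main} is defined as follows. By \cite{FFoL}, for
dominant weights $\la,\mu$ there is an injective $\bG_a^M$-equivariant linear map
$V^a_{\la+\mu}\to V^a_\la\otimes V^a_\mu$ with $v_{\la+\mu}\mapsto v_\la\otimes v_\mu$.
Hence $\Fl^a_\la$ lies in the projectivization of $\bigotimes_l(V^a_{\om_{d_l}})^{\otimes m_l}$.
The product $\prod_lGr(d_l,n)$ is a closed invariant subvariety of the same projective space,
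and the highest weight line is its point
\[
o=\big(\spa(v_1,\dots,v_{d_l})\big)_{l=1}^s.
\]
Thus the image of $\Fl^a_\la$ is the closure of $\bG_a^M\cdot o$ in $\prod_lGr(d_l,n)$.
We make no other use of \cite{FFoL}.

\subsection{The open orbit}
Put $p_l=pr_{d_l+1,d_{l+1}}$. Since $pr_{d_l+1,d_m}=p_{m-1}\cdots p_l$, the closed subvariety
$X$ is already defined by the conditions $p_lV_l\subset V_{l+1}$, $1\le l<s$.
Put also $N_l=\spa(v_{d_l+1},\dots,v_n)$.

\begin{lem}\label{orbit}
The orbit $\bG_a^M\cdot o$ is the open subset of $X$ on which $V_l\cap N_l=0$ for all $l$.
\end{lem}
\begin{proof}
A subspace $V_l\in Gr(d_l,n)$ with $V_l\cap N_l=0$ has a unique basis of the form
$v_i+\sum_{j>d_l}a^l_{j,i}v_j$, $i\le d_l$. The map $p_l$ deletes from these sums the terms with
$j\le d_{l+1}$. For such subspaces the inclusion $p_lV_l\subset V_{l+1}$ therefore means that
$a^l_{j,i}=a^{l+1}_{j,i}$ whenever both sides are defined. For fixed $i,j$ the indices $l$ with
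$i\le d_l<j$ form an interval. So all the inclusions hold if and only if the $a^l_{j,i}$ do not
depend on $l$. By \eqref{action}, this describes the orbit.
\end{proof}

\section{Interlacing chains}\label{sec2}
\subsection{Irreducibility}
In this subsection we consider arbitrary linear maps of finite-dimensional spaces
\[
E_1\xrightarrow{f_1}E_2\xrightarrow{f_2}\cdots\xrightarrow{f_{s-1}}E_s
\]
and integers $0\le d_l\le\dim E_l$. Let $Z$ be the variety of chains $(V_1,\dots,V_s)$ with
$V_l\in Gr(d_l,E_l)$ and $f_lV_l\subset V_{l+1}$.

\begin{prop}\label{key}
If $\dim\coker f_l\le d_{l+1}-d_l$ for all $l<s$, then $Z$ is irreducible.
\end{prop}
\begin{proof}
We use induction on $s$. For $s=1$ the variety $Z$ is a Grassmannian.

For $s>1$ put $E'_l=f_lE_l\subset E_{l+1}$, $1\le l<s$. The hypothesis gives
$\dim E'_l\ge d_l$. The cokernel of the restriction $f_{l+1}:E'_l\to E'_{l+1}$ is
$f_{l+1}E_{l+1}/f_{l+1}E'_l$, which is a quotient of $E_{l+1}/E'_l=\coker f_l$.
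By induction, the variety $Z'$ of chains $(U_1,\dots,U_{s-1})$ with $U_l\in Gr(d_l,E'_l)$ and
$f_{l+1}U_l\subset U_{l+1}$ is irreducible.

Let $Y\subset Z'\times\prod_lGr(d_l,E_l)$ be given by the interlacing conditions
\begin{equation}\label{interlace}
U_{l-1}\subset V_l\subset f_l^{-1}U_l,\qquad 1\le l\le s,
\end{equation}
where $U_0=0$ and $f_s^{-1}U_s$ stands for $E_s$. The two outer spaces are nested by the
definition of $Z'$. Their dimensions are constant on $Z'$, because $U_l$ lies in the image of
$f_l$; the first is at most $d_l$ and the second is at least $d_l$. Thus $Y$ is a fibre product
of Grassmann bundles over $Z'$, and so $Y$ is irreducible.

It remains to see that $Z$ is the image of $Y$ in $\prod_lGr(d_l,E_l)$. On $Y$ we have
$f_lV_l\subset U_l\subset V_{l+1}$, so the image lies in $Z$. Conversely, take a point of $Z$.
We have $\dim f_lV_l\le d_l$. Also $\dim(V_{l+1}\cap E'_l)\ge d_l$, since $E'_l$ has codimension
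at most $d_{l+1}-d_l$ in $E_{l+1}$. Choose any $U_l$ of dimension $d_l$ with
\begin{equation}\label{choice}
f_lV_l\subset U_l\subset V_{l+1}\cap E'_l.
\end{equation}
Then $f_{l+1}U_l\subset f_{l+1}V_{l+1}\subset U_{l+1}$, so the $U_l$ form a point of $Z'$, and
\eqref{interlace} holds.
\end{proof}

\subsection{The degenerate flags}
We now take $E_l=V$ and $f_l=p_l$.

\begin{proof}[Proof of Theorem \ref{main}]
The cokernel of $p_l$ has dimension $d_{l+1}-d_l$, so $X$ is irreducible by
Proposition \ref{key}. By Lemma \ref{orbit} the orbit $\bG_a^M\cdot o$ is a nonempty open subset
of $X$. Hence its closure is $X$.
\end{proof}

\begin{example}
Let $n=3$ and $(d_1,d_2)=(1,2)$. In terms of the coordinates $x_i$ of the line $V_1$ and the
coefficients $y_i$ of an equation of the plane $V_2$, the variety $X$ is the singular threefold
$x_1y_1+x_3y_3=0$ in $\bP^2\times\bP^2$. Here $Z'$ is the projective line of all
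$U_1\subset\spa(v_1,v_3)$, and $Y$ is a $\bP^1\times\bP^1$-bundle over it. If we replace $p_1$
by the map $pr_{2,3}$ of corank two, the equation becomes $x_1y_1=0$. So the inequality in
Proposition \ref{key} cannot be relaxed by one.
\end{example}

\begin{rem}\label{compare}
For spaces $E_l$ of equal dimension, the statement of Proposition \ref{key} is contained in
\cite[Theorem A]{CFFFR}. There it is obtained from dimension estimates for strata of quiver
Grassmannians and a degeneration argument.

For complete flags, keeping the subspaces inserted at all steps of our induction gives the
arrays $(V_{i,j})$ of \cite{FF}, with $U_l=V_{l,l+1}$. Once Theorem \ref{main} is known, it is
automatic that every chain extends to an array, since the chains which extend form a closed set
containing the orbit. To prove the theorem one needs an independent reason, and this is what
\eqref{choice} provides. The explicit extension rule in Section 2.1 of the arXiv version of
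\cite{FF}, which adjoins a coordinate vector when the dimension drops, does not suffice for this.
For $V_1=\bC v_2$ and $V_2=\spa(v_2,v_3)$ it gives $V_{1,2}=\bC v_1\not\subset V_2$.
\end{rem}

\section{Cells and the median Genocchi numbers}\label{sec3}
\subsection{Cell decomposition}
Let $e_1,\dots,e_{2n}$ be the standard basis of $\bC^{2n}$ and let $H_k=\spa(e_1,\dots,e_k)$.
We write $\bar j\in\{1,\dots,n\}$ for the residue of $j$ modulo $n$. Following \cite{CL}, up to a
shift of indices, define surjections $\pi_l:H_{n+d_l}\to V$ with kernel $H_{d_l}$ by
\[
\pi_le_j=0\quad(j\le d_l),\qquad \pi_le_j=v_{\bar j}\quad(d_l<j\le n+d_l).
\]
Put $W_l=\pi_l^{-1}V_l$. On $H_{n+d_l}$ we have $\pi_{l+1}=p_l\pi_l$, so the inclusion
$p_lV_l\subset V_{l+1}$ is equivalent to $W_l\subset W_{l+1}$. This identifies $X$ with the
variety of flags $W_1\subset\dots\subset W_s$, $\dim W_l=2d_l$, satisfying
\begin{equation}\label{band}
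H_{d_l}\subset W_l\subset H_{n+d_l}.
\end{equation}
We set $d_0=0$, $d_{s+1}=n$, $W_0=0$ and $W_{s+1}=\bC^{2n}$.

A number $j$ is a pivot of a subspace $W\subset\bC^{2n}$ if $W$ contains a vector from
$e_j+H_{j-1}$. The number of pivots not exceeding $k$ equals $\dim(W\cap H_k)$.
To any flag with $\dim W_l=2d_l$ we attach the set of boxes
\[
D=\{(l,j):\ j\text{ is a pivot of }W_l\text{ but not of }W_{l-1}\}.
\]
It has one box in each row $j=1,\dots,2n$ and $2(d_l-d_{l-1})$ boxes in each column
$l=1,\dots,s+1$. We call any set with these two properties a configuration, and define
$\ell(D)$ as in the Introduction. Let $C_D$ be the set of all flags with configuration $D$;
this is an ordinary Schubert cell. We call $D$ admissible if
\begin{equation}\label{adm}
d_{l-1}<j\le n+d_l\quad\text{for all }(l,j)\in D.
\end{equation}

\begin{prop}\label{cells}
The variety $X$ is the disjoint union of the sets $C_D$ with $D$ admissible. Each $C_D$ is an
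affine space of dimension $\ell(D)$ and contains exactly one flag of coordinate subspaces.
\end{prop}
\begin{proof}
The first inclusion in \eqref{band} says that the boxes in the rows $j\le d_l$ lie in the first
$l$ columns. The second says that the boxes in the first $l$ columns lie in the rows
$j\le n+d_l$. Taken over all $l$, these are the conditions \eqref{adm}.

The rest is Gaussian elimination. Take a flag in $C_D$. For each box $(l,j)\in D$ the space
$W_l$ contains a unique vector
\[
e_j+\sum_i c_{j,i}e_i,
\]
where $i$ runs over the numbers less than $j$ which are not pivots of $W_l$. These are the rows
of the boxes $(m,i)\in D$ with $m>l$ and $i<j$, so there are $\ell(D)$ coefficients in all.
Up to sign they are ratios of Pl\"ucker coordinates of $W_l$, with the denominator labeled by the
pivots, and hence are regular on $C_D$. Conversely, for any values of the coefficients, let $W_l$
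be the span of the vectors attached to the first $l$ columns. This gives a flag in $C_D$, and the
two constructions are mutually inverse. The flag consists of coordinate subspaces exactly when
all the coefficients vanish.
\end{proof}

The space $W_l$ is a coordinate subspace if and only if $V_l$ is. So the coordinate flags are the
torus fixed points of $X$, and the one in $C_D$ is given by $V_l=\spa(v_i:\ i\in I^l)$, where
\begin{equation}\label{bij}
I^l=\{\bar j:\ (m,j)\in D,\ m\le l,\ j>d_l\}.
\end{equation}

\begin{rem}
These are the cells of \cite{Fe2}, that is, the nonempty intersections of $X$ with products of
$G^a$-orbits in the Grassmannians. Indeed, by the description of $F_k$ in Subsection \ref{defs},
an element $x_{i,j}\in\fb$ acts on $V^a_{\om_d}$ by zero if $i\le d<j$, and in the usual way
otherwise. So $G^a$ acts on $Gr(d,n)$ as the group of upper triangular matrices for the ordered
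basis $v_{d+1},\dots,v_n,v_1,\dots,v_d$. For $d=d_l$ its orbits are obtained by prescribing the
pivots of $W_l$.
\end{rem}

\subsection{Complete flags}
Let $s=n-1$ and $d_l=l$. Then every column of a configuration has two boxes, and \eqref{adm}
reads $l\le j\le n+l$. So the admissible configurations are exactly the Dellac configurations.

\begin{proof}[Proof of Theorem \ref{count}]
The subspaces $\spa(v_i:\ i\in I^l)$ form a point of $X$ if and only if
$I^l\setminus\{l+1\}\subset I^{l+1}$ for $l\le n-2$. By Proposition \ref{cells}, formula
\eqref{bij} is a bijection from $DC_n$ to the set of these points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poincare}]
The functions $\dim(W_l\cap H_k)$ are upper semicontinuous on $X$, and the cells are their joint
level sets. Let $r$ be their sum. The sets $\{r\ge c\}$ form a filtration of $X$ by closed
subsets, and each difference $\{r=c\}$ is a finite disjoint union of cells which are closed in it.
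For a projective variety with such a filtration, the classes of the closures of the cells form a
basis of the homology (see \cite[Appendix B]{Fu}). By Proposition \ref{cells}, the cell $C_D$
contributes $t^{2\ell(D)}$.
\end{proof}

\begin{example}
Let $n=3$. We record a configuration by listing the column numbers of its boxes in the rows
$1,\dots,6$:
\[
\begin{array}{c|ccccccc}
D&112233&112323&113223&121233&121323&122133&123123\\ \hline
I^1&2&2&2&3&3&1&1\\
I^2&13&23&12&13&23&13&12\\
\ell(D)&0&1&2&1&2&2&3
\end{array}
\]
Thus $h_3=7$ and the Poincar\'e polynomial is $1+2t^2+3t^4+t^6$.
\end{example}

\end{document}
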